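\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{question}[prop]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stable phase retrieval for Schr\"odinger flows]{On Schr\"odinger flows that perform stable phase retrieval from every set of positive measure}
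\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns the recovery of a solution of the Schr\"odinger equation from its modulus. We consider a particle confined to a bounded interval by Dirichlet conditions, in an arbitrary real square-integrable potential. We first show that the modulus of the wave function on any space-time set of positive measure determines the initial state up to a global phase. We then prove that this recovery is Lipschitz, with a single constant for all initial data in $L_2$. In particular, the space of all solutions is a subspace of $C(I;L_2)$ that performs stable phase retrieval (SPR). The corresponding statements are false on the circle, on the line, on bounded domains of dimension at least three, and for mixed states.
\end{abstract}

\maketitle

\section{Introduction}

A measurement of the position of a quantum particle reveals the modulus of its wave function and nothing about its phase. Recovering the state from such data is an instance of the \emph{phase retrieval} problem. Let $T$ be a bounded operator from a Hilbert space into a function space, and put
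\[
d(f,g)=\min_{|\lambda|=1}\|f-\lambda g\|.
\]
One says that $T$ does phase retrieval if $|Tf|=|Tg|$ forces $d(f,g)=0$. It does \emph{stable phase retrieval} (SPR) if there is a constant $C$ such that
\begin{equation}\label{SPR}
d(f,g)\leq C\,\big\||Tf|-|Tg|\big\|\qquad\text{for all }f,g.
\end{equation}
Data always carry errors, so it is \eqref{SPR} that one would like to have. In infinite dimensions this inequality is rare, as the following results illustrate.
\begin{enumerate}
\item \textbf{(Frames).} No frame or continuous frame of an infinite-dimensional Hilbert space does SPR \cite{AG,CCD}. This rules out, for instance, the short-time Fourier transform.
\item \textbf{(Special subspaces).} Infinite-dimensional SPR subspaces of $L_p(\mu)$ have been built from independent random variables and sparse Fourier series \cite{CDFF,CPT,FOPT}. Those of $C(K)$ are studied in \cite{FOPT,GHT}.
\item \textbf{(Special observables).} Liehr, Omer, Pineau and Taylor \cite{LOPT} recently found five unitary operators on $L_2(\R)$ which together do SPR. Their operators arise as limits of random matrices.
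\item \textbf{(Schr\"odinger flows).} Here one measures $|u(t,x)|$, where $u$ solves a Schr\"odinger equation. Reconstruction formulas in one dimension go back to Leonhardt and Raymer \cite{LR}. Jaming \cite{Jam} proved uniqueness for the free flow on the line. Pineau, Ramos and Taylor \cite{PRT} proved uniqueness from data on $I\times\R$, with $I$ any time interval, for a large class of potentials. They also showed that uniqueness fails on $\R^d$ for $d\geq2$. Finite graphs are treated in \cite{JM}.
\end{enumerate}
In the second and third items, the subspace or the measurement is designed with stability in mind. In the fourth, the measurement is dictated by physics, but the infinite-dimensional results concern uniqueness.

\subsection{The Schr\"odinger problem as a question about subspaces}
If $T$ is an isomorphic embedding, then \eqref{SPR} is a property of its range, which is called an \emph{SPR subspace}. Garc\'ia-S\'anchez, de Hevia and Taylor \cite{GHT} motivate their study of SPR subspaces of $C(K)$ by the Schr\"odinger problem, where the ambient space is $C(I;L_2)$. This space contains many SPR subspaces. The one that matters for the motivating problem is the space of solutions, and so we ask the following.

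\begin{question}\label{question}
Is there a Schr\"odinger flow whose space of \emph{all} $L_2$ solutions is an SPR subspace of $C(I;L_2)$?
\end{question}

To our knowledge, no example was known. We show that the particle in a box is one, for every potential in $L_2$. Moreover, stability survives when almost all of the measurements are discarded.

\subsection{The results and the plan of the proof}
Let $V\in L_2(0,\pi)$ be real-valued, and let $H=-\partial_x^2+V$ with Dirichlet boundary conditions. For $f$ in the complex space $L_2(0,\pi)$, whose norm is denoted by $\|\cdot\|$, we write
\[
Sf(t,x)=(e^{-itH}f)(x).
\]

\subsubsection{Statement of the results}

\begin{theorem}\label{thm:main}
Let $E\subseteq\R\times(0,\pi)$ be a measurable set of positive measure. There is $c=c(V,E)>0$ such that, for all $f,g\in L_2(0,\pi)$,
\[
\big|\big\{(t,x)\in E:\ \big||Sf(t,x)|-|Sg(t,x)|\big|\geq c\,d(f,g)\big\}\big|\geq c.
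\]
In particular, for every $0<r\leq\infty$ there is $C=C(V,E,r)$ such that
\begin{equation}\label{eq:main}
\min_{|\lambda|=1}\|f-\lambda g\|\leq C\,\big\||Sf|-|Sg|\big\|_{L_r(E)}\qquad\text{for all }f,g\in L_2(0,\pi).
\end{equation}
\end{theorem}

No smoothness, energy bound or genericity is required of the states. The set $E$ may be arbitrarily small, far from the walls, and nowhere dense. There is no conflict with \cite{AG,CCD}, because the point evaluations $f\mapsto Sf(t,x)$ are not bounded functionals. The case $g=0$ of \eqref{eq:main} is an observability inequality from a measurable set, of the kind studied by Burq and Zhu \cite{BZ1,BZ2}. As far as we know, even the uniqueness statement contained in Theorem~\ref{thm:main} is new. The proof uses compactness and gives no numerical value for $c$.

In the language of \cite{FOPT,GHT}, we obtain the following answer to Question~\ref{question}.

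\begin{corr}\label{cor:main}
The space $\{Sf:f\in L_2(0,\pi)\}$ is a closed SPR subspace of each of the following Banach lattices:
\begin{enumerate}[(i)]
\item $C(I;L_2(\omega))$, where $I$ is a compact interval of positive length and $\omega\subseteq(0,\pi)$ has positive measure;
\item $L_r(E)$, where $1\leq r<6$ and $E\subseteq\R\times(0,\pi)$ is bounded and has positive measure.
\end{enumerate}
\end{corr}

Section~\ref{sec:limits} shows that the analogous stability fails on the circle, on the line, and on bounded domains of dimension at least three. It also shows that mixed states are not determined by such data. Hence Theorem~\ref{thm:main} cannot be deduced from a linear inequality for density matrices.

\subsubsection{Sources of instability and an outline of the proof}
We follow the compactness-uniqueness scheme of control theory \cite{BLR}. There are three ways in which \eqref{eq:main} could fail.

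First, $|Sf|^2-|Sg|^2$ could concentrate on sets of small measure. Christ, Pineau and Taylor \cite{CPT} observed that this is prevented by an $L_p$ bound with $p>4$. For our flow, such a bound follows from the lossless Strichartz estimate recently proved by Deng, Fan, Guo, Guo and Luo \cite{DFGGL}. This is the only recent result that our proof uses. When $V=0$ and $E=(0,2\pi)\times(0,\pi)$, orthogonality and the argument of \cite{CPT} then suffice. Orthogonality is not available on a small set $E$.

Second, two distinct states could have the same modulus on $E$. On $I\times\R$, the argument of \cite{PRT} integrates the continuity equation to show that the currents of the two solutions agree, so that their Wronskian vanishes. On $E$ we know neither the constant of integration nor any regularity. In Section~\ref{sec:unique} we show that the identity $|Sf|=|Sg|$ on $E$ by itself forces two independent solutions to be analytic in time. We deduce that they are finite sums of eigenmodes. We then reach a contradiction by following the complex zeros of their Wronskian.

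Third, the states could escape to high energy, where they move quickly and might interact only outside $E$. This is excluded in Section~\ref{sec:stable}, and it is there that the walls are essential. Every wave interferes with its own reflection, and the frequencies of the interference pattern are separated well enough to be read off from $E$. The exception is the interaction of modes with nearby indices, which we handle using the purity of the states.

\section{Integrability and weak limits of solutions}\label{sec:prelim}

Shrinking $E$ and translating in time, we assume from now on that
\[
E\subseteq Q:=(0,2\pi)\times(0,\pi),
\]
and we regard $Q$ as a subset of $\T^2=(\R/2\pi\Z)^2$. Adding a constant to $V$ does not change $|Sf|$, so we also assume that $\int_0^\pi V=0$.

We recall the spectral theory of $H$ from \cite[Chapter 2]{PT}. The eigenvalues $\mu_1<\mu_2<\cdots$ are simple. There is an orthonormal basis of real eigenfunctions $\phi_n\in C^1[0,\pi]$, each with finitely many zeros, and
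\begin{equation}\label{eq:asymp}
\eps_n:=\mu_n-n^2\to0,\qquad \|\phi_n-e_n\|_\infty=O(1/n),\qquad\text{where } e_n(x)=\sqrt{2/\pi}\,\sin nx.
\end{equation}
We denote by $P_N$ the orthogonal projection onto the span of $\phi_1,\dots,\phi_N$. We write $f\otimes g$ for the operator $h\mapsto\langle h,g\rangle f$, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. On $\C^2$ we use the nondegenerate Hermitian form
\[
[\xi,\eta]=\xi_1\overline{\eta_1}-\xi_2\overline{\eta_2},\qquad\text{which satisfies } |[\xi,\eta]|\leq|\xi||\eta|.
\]

\subsection{Comparison with the free flow}
The following estimate, conjectured by Bourgain \cite{Bou}, will be essential.

\begin{theorem}[Deng--Fan--Guo--Guo--Luo \cite{DFGGL}]\label{thm:strichartz}
For each $2\leq p<6$ there is $C_p$ such that, for all $a\in\ell_2(\Z)$,
\[
\Big\|\sum_{n\in\Z}a_ne^{i(nx-n^2t)}\Big\|_{L_p(\T^2)}\leq C_p\|a\|_{\ell_2}.
\]
\end{theorem}

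If $f=\sum_{n\geq1} a_n\phi_n$, then $Sf=\sum_{n\geq1} a_ne^{-i\mu_nt}\phi_n(x)$. We compare it with the free wave
\[
S_0f=\sum_{n\geq1}a_ne^{-in^2t}e_n(x)=\sum_{n\in\Z}\widetilde a_ne^{i(nx-n^2t)},\qquad \widetilde a_{\pm n}=\frac{\pm a_n}{i\sqrt{2\pi}},\quad \widetilde a_0=0,
\]
which is defined on $\T^2$.

\begin{lemma}\label{lem:compact}
For $2\leq p<6$, the operators $S_0:L_2(0,\pi)\to L_p(\T^2)$ and $S:L_2(0,\pi)\to L_p(Q)$ are bounded, and $S-S_0:L_2(0,\pi)\to L_p(Q)$ is compact.
\end{lemma}

\begin{proof}
The statement about $S_0$ is Theorem~\ref{thm:strichartz}. Expanding $e^{-i\eps_nt}$ in a power series gives
\[
Sf-S_0f=\sum_na_ne^{-i\mu_nt}(\phi_n-e_n)+\sum_{k\geq1}\frac{(-it)^k}{k!}\sum_n\eps_n^ka_ne^{-in^2t}e_n.
\]
Suppose that $P_Nf=0$. By \eqref{eq:asymp}, the first sum is bounded pointwise by $CN^{-1/2}\|f\|$. By Theorem~\ref{thm:strichartz}, the second has norm in $L_p(Q)$ at most $C\big(\exp(2\pi\sup_{n>N}|\eps_n|)-1\big)\|f\|$. Hence $S-S_0$ is a norm limit of finite rank operators.
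\end{proof}

Apart from Corollary~\ref{cor:main}, the exponent $p=5$ is enough for our purposes. Products of two, three and four solutions with bounded data are bounded in $L_{5/2}$, $L_{5/3}$ and $L_{5/4}$, respectively. We will repeatedly use that a bounded sequence in $L_s(\T^2)$, $1<s<\infty$, converges weakly as soon as each of its Fourier coefficients converges.

We call a bounded sequence $(p_j)$ in $L_2(0,\pi)$ \emph{escaping} if $P_{N_j}p_j=0$ for some $N_j\to\infty$. Every weakly null sequence is the sum of an escaping sequence and a norm null sequence.

\begin{lemma}\label{lem:weak}
Let $(p_j)$, $(q_j)$ and $(r_j)$ be escaping. Then:
\begin{enumerate}[(i)]
\item $S_0p_j\,\overline{S_0q_j}-\frac1\pi\langle p_j,q_j\rangle\wto0$ and $S_0p_j\,S_0q_j\wto0$ in $L_{5/2}(\T^2)$;
\item $S_0p_j\,S_0q_j\,\overline{S_0r_j}\wto0$ in $L_{5/3}(\T^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
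We compute the coefficient of $e^{i(kx-lt)}$ for fixed $k$ and $l$. For $S_0p_j\,\overline{S_0q_j}$, it comes from the solutions of $n-m=k$, $n^2-m^2=l$. If $k=0$, there are solutions only when $l=0$, and they contribute $\frac1\pi\langle p_j,q_j\rangle$. If $k\neq0$, there is at most one solution, which does not contribute for large $j$. For $S_0p_j\,S_0q_j$ we have $n^2+m^2=l$, which has finitely many solutions. In (ii), the equations $n+m-n'=k$ and $n^2+m^2-(n')^2=l$ imply
\[
2(n-k)(m-k)=k^2-l.
\]
This is impossible when $|n|$ and $|m|$ are both large.
\end{proof}

\subsection{Linear unique continuation and the linearized problem}
Recall the theorem of F.~and M.~Riesz: a nonzero function in the Hardy space $H^2$ of a disc or a half-plane has nonzero boundary values almost everywhere. The use of Hardy spaces in the time variable is standard in this context; see, for instance, \cite{BZ2}.

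\begin{lemma}\label{lem:hardy}
\begin{enumerate}[(i)]
\item If $f\neq0$, then $Sf\neq0$ almost everywhere.
\item Let $Z=\sum_{l\in\Z}Z_l(y)e^{ilt}\in L_2(\T\times\T^d)$, where each $Z_l$ is a trigonometric polynomial and $\{l:Z_l\neq0\}$ is bounded above or below. If $Z$ vanishes on a set of positive measure, then $Z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $\mu_n$ are uniformly separated and the $\phi_n$ are uniformly bounded. Hence, for each $x$, the series $\sum_na_n\phi_n(x)e^{-i\mu_nt}$ converges in $L_2$ of every unit time interval, uniformly in the interval. It follows that $e^{i\mu_1t}Sf(t,x)/(t-i)$ belongs to $H^2$ of the lower half-plane for almost every $x$. If $Sf$ vanishes on a set of positive measure, this function is zero for all $x$ in a set of positive measure. For such $x$, letting $\Im t\to-\infty$ shows successively that $a_n\phi_n(x)=0$ for every $n$. Thus $f=0$.

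(ii) For almost every $y$, either $Z(\cdot,y)$ or its conjugate lies in $e^{il_0t}H^2(\T)$ for some $l_0$. Therefore $Z(\cdot,y)=0$ for all $y$ in a set of positive measure. Each $Z_l$ vanishes on this set, and hence identically.
\end{proof}

The next lemma controls the interaction of a fixed pair of states with high frequencies. It will be used both for uniqueness and for stability.

\begin{lemma}\label{lem:linear}
Let $f,g\in L_2(0,\pi)$, $u=Sf$ and $v=Sg$. There is $c>0$ such that, for all weakly null sequences $(p_j)$ and $(q_j)$,
\[
\int_E\big|\Re(\overline u\,Sp_j-\overline v\,Sq_j)\big|^2\geq c\,\|p_j\otimes f-q_j\otimes g\|_{\HS}^2-o(1).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compact}, we may assume that the sequences are escaping and replace $Sp_j,Sq_j$ by $S_0p_j,S_0q_j$. We use the identity $2(\Re z)^2=|z|^2+\Re(z^2)$ and apply Lemma~\ref{lem:weak}(i). The test functions are products of two of $u,v,\overline u,\overline v$, restricted to $E$, and they lie in $L_{5/2}\subseteq L_{5/3}$. Up to $o(1)$, the left-hand side is therefore
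\[
\frac1{2\pi}\int_E\big\|\overline{u(t,x)}\,p_j-\overline{v(t,x)}\,q_j\big\|^2\,dt\,dx
=\frac1{2\pi}\sum_n\big\|S\big(\overline{p_{j,n}}\,f-\overline{q_{j,n}}\,g\big)\big\|_{L_2(E)}^2,
\]
where $p_{j,n}=\langle p_j,\phi_n\rangle$ and $q_{j,n}=\langle q_j,\phi_n\rangle$. By Lemma~\ref{lem:hardy}(i), $\|S\cdot\|_{L_2(E)}$ is a norm on the finite-dimensional span of $f$ and $g$, so it is equivalent to $\|\cdot\|$ there. Finally,
\[
\sum_n\|\overline{p_{j,n}}\,f-\overline{q_{j,n}}\,g\|^2=\|p_j\otimes f-q_j\otimes g\|_{\HS}^2.\qedhere
\]
\end{proof}

\section{Phase retrieval from sets of positive measure}\label{sec:unique}

In this section we prove the qualitative part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:unique}
If $|Sf|=|Sg|$ almost everywhere on $E$, then $f=\lambda g$ for some unimodular $\lambda$.
\end{theorem}

When $f$ and $g$ are linearly dependent, this follows from Lemma~\ref{lem:hardy}(i). For the rest of the section we suppose that they are linearly independent, and we work towards a contradiction. We write
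\[
u=Sf,\qquad v=Sg,\qquad F=|u|^2-|v|^2,\qquad \xi_n=(\langle f,\phi_n\rangle,\langle g,\phi_n\rangle)\in\C^2.
\]
Thus $F=0$ almost everywhere on $E$, and the vectors $\xi_n$ span $\C^2$.

\subsection{Analyticity in time}
We first put Lemma~\ref{lem:linear} in a form that tolerates small changes of $E$.

\begin{lemma}\label{lem:fredholm}
There are $C$, $N$ and $\eta>0$ such that, for every measurable $E'\subseteq E$ with $|E\setminus E'|\leq\eta$ and all $p,q\in L_2(0,\pi)$,
\[
\|p\|+\|q\|\leq C\big\|\Re(\overline u\,Sp-\overline v\,Sq)\big\|_{L_2(E')}+C\big(\|P_Np\|+\|P_Nq\|\big).
\]
\end{lemma}

\begin{proof}
Otherwise the inequality fails with $C=N=1/\eta=j$ for some $E_j$, $p_j$, $q_j$ with $\|p_j\|+\|q_j\|=1$. These sequences are weakly null. The functions $\Re(\overline u\,Sp_j-\overline v\,Sq_j)$ tend to zero in $L_2(E_j)$ and are bounded in $L_{5/2}(Q)$, so they tend to zero in $L_2(E)$. By Lemma~\ref{lem:linear}, $p_j\otimes f-q_j\otimes g\to0$. Since $f$ and $g$ are independent, $p_j$ and $q_j$ tend to zero in norm, which is a contradiction.
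\end{proof}

We now compare $F$ with its small translates in time. A similar device is used for lacunary series in \cite{Naz}.

\begin{prop}\label{prop:analytic}
There is $\delta>0$ such that $|\xi_n|\leq Ce^{-\delta|\mu_n|}$ for all $n$. Moreover, the set
\[
\omega=\{x\in(0,\pi):F(t,x)=0\text{ for all }t\in\R\}
\]
has positive measure.
\end{prop}

\begin{proof}
For $h\in\R$, let $f_h=e^{-ihH}f-f$, $g_h=e^{-ihH}g-g$ and
\[
E_h=\{(t,x)\in E:(t+h,x)\in E\}.
\]
Then $|E\setminus E_h|\to0$ as $h\to0$. Almost everywhere on $E_h$ we have
\[
0=F(t+h,x)-F(t,x)=2\Re(\overline u\,Sf_h-\overline v\,Sg_h)+|Sf_h|^2-|Sg_h|^2.
\]
Put $D_h=\|f_h\|+\|g_h\|$. For small $h$, Lemmas~\ref{lem:fredholm} and~\ref{lem:compact} give $D_h\leq CD_h^2+C|h|$. As $D_h\to0$, it follows that $D_h=O(|h|)$. By Fatou's lemma, $f$ and $g$ belong to the domain $\mathcal D(H)$.

Suppose that $f,g\in\mathcal D(H^k)$ for some $k\geq1$. For $0\leq r\leq k$, put $u_r=S((-iH)^rf)$ and $v_r=S((-iH)^rg)$. By Lemma~\ref{lem:compact}, the map $h\mapsto F(\cdot+h,\cdot)$ is $k$ times continuously differentiable into $L_2(Q)$, and its $k$-th derivative at zero is
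\[
F_k=\sum_{r=0}^k\binom kr\big(u_r\overline{u_{k-r}}-v_r\overline{v_{k-r}}\big).
\]
We claim that $F_k=0$ almost everywhere on $E$. Indeed, if $F_{k-1}=0$ on $E$, then its difference quotients with step $h$ vanish on $E_h$ and converge to $F_k$ in $L_2(Q)$. The claim follows by induction.

For $r<k$, the increments of $u_r$ and $v_r$ with step $h$ are $O(|h|)$ in $L_4(Q)$. Hence, in $L_2(Q)$,
\[
F_k(\cdot+h,\cdot)-F_k=2\Re\big(\overline u\,S((-iH)^kf_h)-\overline v\,S((-iH)^kg_h)\big)+O(|h|).
\]
The left-hand side vanishes on $E_h$, so Lemma~\ref{lem:fredholm} gives $\|H^kf_h\|+\|H^kg_h\|=O(|h|)$. Thus $f,g\in\mathcal D(H^{k+1})$. We conclude that
\[
M_k:=\|H^kf\|+\|H^kg\|<\infty\qquad\text{for all }k.
\]

To estimate $M_k$, we apply Lemma~\ref{lem:fredholm} with $E'=E$, $p=(-iH)^kf$ and $q=(-iH)^kg$. In the identity $F_k=0$, the terms $r=0$ and $r=k$ add up to $2\Re(\overline u\,Sp-\overline v\,Sq)$. With $B=\max_{n\leq N}|\mu_n|$ and a constant $C$ independent of $k$, we obtain
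\[
\frac{M_k}{k!}\leq C\sum_{r=1}^{k-1}\frac{M_r}{r!}\,\frac{M_{k-r}}{(k-r)!}+C\,\frac{B^k}{k!}\qquad(k\geq1).
\]
The equation $y=Cy^2+C(e^{Bs}-1)$ has a solution $y(s)$ that is analytic near $s=0$ and vanishes there. Its Taylor coefficients satisfy the above recursion with equality, so they dominate $M_k/k!$. Hence $\sum_k\delta^kM_k/k!<\infty$ for some $\delta>0$. Since $|\mu_n|^k|\xi_n|\leq M_k$, the first assertion follows.

Consequently $F$ is continuous, and $F(\cdot,x)$ is real analytic on $\R$ for every $x$. By Fubini's theorem, for all $x$ in a set of positive measure this function vanishes on a set of times of positive measure. All such $x$ belong to $\omega$.
\end{proof}

\subsection{Reduction to finitely many modes}

\begin{prop}\label{prop:finite}
Only finitely many $\xi_n$ are nonzero.
\end{prop}

\begin{proof}
The series $F=\sum_{n,m}[\xi_n,\xi_m]\phi_n\phi_me^{-i(\mu_n-\mu_m)t}$ converges absolutely and uniformly. Taking means in time, we find that for every $\tau\in\R$,
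\begin{equation}\label{eq:bohr}
\sum_{\mu_{n'}-\mu_{m'}=\tau}[\xi_{n'},\xi_{m'}]\,\phi_{n'}\phi_{m'}=0\qquad\text{on }\omega.
\end{equation}
Suppose that the statement is false. Since $\xi_n\to0$, there is an infinite set $\mathcal N$ of indices $n$ with $|\xi_n|=\max_{n'\geq n}|\xi_{n'}|>0$. Fix $m$, take $n\in\mathcal N$ large, and use \eqref{eq:bohr} with $\tau=\mu_n-\mu_m$. Each $m'$ occurs in the sum at most once. Every pair $(n',m')\neq(n,m)$ in the sum has $n'\neq n$, and so
\[
|\mu_{m'}-\mu_m|=|\mu_{n'}-\mu_n|\geq\gamma_n:=\min(\mu_{n+1}-\mu_n,\ \mu_n-\mu_{n-1}).
\]
As $\gamma_n\to\infty$, for large $n$ this forces $\mu_{m'}\geq\mu_m+\gamma_n$, and hence $n'>n$. Therefore, on $\omega$,
\[
\big|[\xi_n,\xi_m]\big|\,|\phi_n\phi_m|\leq C|\xi_n|\sum_{\mu_{m'}\geq\mu_m+\gamma_n}|\xi_{m'}|=o(|\xi_n|).
\]
By \eqref{eq:asymp} and the Riemann--Lebesgue lemma, $\int_\omega\phi_n^2\phi_m^2\to\frac1\pi\int_\omega\phi_m^2>0$. Hence $[\xi_n/|\xi_n|,\xi_m]\to0$ along $\mathcal N$, for every $m$. A limit point of the unit vectors $\xi_n/|\xi_n|$ is then orthogonal to all of $\C^2$ for a nondegenerate form, which is impossible.
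\end{proof}

\subsection{The zeros of the Wronskian}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For real $t$, consider the Wronskian and the difference of the currents,
\[
W=uv_x-vu_x,\qquad J=\Im(\overline vv_x-\overline uu_x).
\]
The functions $W_{nm}=\phi_n\phi_m'-\phi_m\phi_n'$ are of class $C^1$, with $W_{nm}'=(\mu_n-\mu_m)\phi_n\phi_m$. By Proposition~\ref{prop:finite}, both $W$ and $J$ are finite linear combinations of functions $e^{i\tau t}W_{nm}(x)$ with $\tau\in\R$. We extend them to $t\in\C$ as entire functions. These extensions and all their $t$-derivatives are $C^1$ on $\C\times(0,\pi)$. For a function $A$ of $t\in\C$ we write $A^*(t)=\overline{A(\overline t)}$.

\medskip\noindent\textbf{Step 1: the lowest frequency.} We have
\[
W=\sum_{n<m}\det(\xi_n,\xi_m)\,e^{-i(\mu_n+\mu_m)t}\,W_{nm}(x).
\]
Let $m_1$ be the least index with $\xi_{m_1}\neq0$, and let $m_2$ be the least index with $\xi_{m_2}\notin\C\xi_{m_1}$. Every nonzero term has $n\geq m_1$ and $m\geq m_2$, so the term $(m_1,m_2)$ dominates as $\Im t\to-\infty$. Put $w=W_{m_1m_2}$. The real function $w'$ has finitely many zeros, and hence so does $w$. Whenever $w(x)\neq0$, the function $W(\cdot,x)$ is not identically zero and
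\begin{equation}\label{eq:limit}
\frac{W_x(t,x)}{W(t,x)}\longrightarrow\frac{w'(x)}{w(x)}\qquad\text{as }\Im t\to-\infty,\text{ uniformly in }\Re t.
\end{equation}

\medskip\noindent\textbf{Step 2: two identities.} Let $\omega_0$ be the set of non-isolated points of $\omega$ at which $ww'\neq0$. It is uncountable. We claim that
\begin{equation}\label{eq:identities}
J_x=0\quad\text{and}\quad WW^*=J^2\qquad\text{on }\C\times\omega_0.
\end{equation}
It is enough to consider real $t$. The continuity equation reads $J_x=\frac12F_t$, which gives the first identity. For the second, note that $F_x=0$ on $\R\times\omega_0$, so that $\overline vv_x-\overline uu_x=iJ$ there. With $\rho=|u|^2=|v|^2$, this yields $\overline u\,\overline v\,W=i\rho J$. Hence $|W|=|J|$ where $\rho\neq0$, and both sides vanish where $\rho=0$.

\medskip\noindent\textbf{Step 3: the zeros do not move.} Fix $\nu\geq1$. By the implicit function theorem, the set
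\[
\{(t,x)\in\C\times(0,\pi):\partial_t^{\nu-1}W=0,\ \partial_t^\nu W\neq0\}
\]
is covered by countably many graphs $t=\gamma(x)$ of $C^1$ functions on open intervals. For each such $\gamma$ and each $\nu'\geq1$, let $A(\nu,\gamma,\nu')$ be the set of $x\in\omega_0$ for which $\gamma(x)$ is a zero of $W(\cdot,x)$ of order exactly $\nu$ and a zero of $J(\cdot,x)$ of order exactly $\nu'$. A subset of $\R$ has only countably many isolated points. We can therefore choose $x_0\in\omega_0$ that is not an isolated point of $\omega_0$ or of any of the sets $A(\nu,\gamma,\nu')$.

Let $t_0$ be a zero of $W(\cdot,x_0)$, of order $\nu$. By \eqref{eq:identities}, it is a zero of $J(\cdot,x_0)$ of some finite order $\nu'\geq1$. Thus $x_0$ is a non-isolated point of some $A=A(\nu,\gamma,\nu')$ with $\gamma(x_0)=t_0$. The $C^1$ function $x\mapsto\partial_t^{\nu'-1}J(\gamma(x),x)$ vanishes on $A$, so its derivative vanishes at $x_0$. Since $J_x(\cdot,x_0)\equiv0$, this says that
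\[
\gamma'(x_0)\,\partial_t^{\nu'}J(t_0,x_0)=0,
\]
and so $\gamma'(x_0)=0$. Differentiating the functions $x\mapsto\partial_t^kW(\gamma(x),x)$ in the same way, we obtain $\partial_t^kW_x(t_0,x_0)=0$ for $0\leq k<\nu$. It follows that
\[
R(t)=W_x(t,x_0)/W(t,x_0)
\]
is an entire function.

\medskip\noindent\textbf{Step 4: conclusion.} Differentiating $WW^*=J^2$ along $\omega_0$ at $x_0$ gives $W_xW^*+WW_x^*=0$, that is, $R^*=-R$. Let $\kappa=w'(x_0)/w(x_0)$, which is a nonzero real number. By \eqref{eq:limit}, $R\to\kappa$ as $\Im t\to-\infty$, and therefore $R\to-\kappa$ as $\Im t\to+\infty$. Both limits are uniform in $\Re t$, so $R$ is bounded outside a horizontal strip. An entire quotient of entire functions of exponential type has finite order (see \cite{Levin}). By the Phragm\'en--Lindel\"of principle, $R$ is also bounded in the strip. Hence $R$ is constant and $\kappa=-\kappa$, which is a contradiction.
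\end{proof}

\section{Uniform stability of the recovery}\label{sec:stable}

\subsection{States of high energy}
This subsection is devoted to the following statement about free waves.

\begin{prop}\label{prop:high}
Let $(p_j)$ and $(q_j)$ be escaping, and put $G_j=|S_0p_j|^2-|S_0q_j|^2$. If $G_j$ converges in $L_2(E)$ to a constant, then $\|p_j\otimes p_j-q_j\otimes q_j\|_{\HS}\to0$.
\end{prop}

We need two lemmas. The first describes the frequencies that lie close to those created by the interference of a wave with a reflected wave. For $n,m\in\Z$, put
\[
\psi_{n,m}(t,x)=e^{i(n+m)x-i(n^2-m^2)t}.
\]

\begin{lemma}\label{lem:arith}
Let $k,l\in\Z$, and let $n,m$ be positive integers with $n+m\geq2\max(|k|,|l|)$. For $\alpha,\beta\in\Z$, we have $\psi_{n+\alpha,m+\beta}=\psi_{n,m}\,e^{i(kx-lt)}$ if and only if
\begin{equation}\label{eq:reson}
\alpha+\beta=k,\qquad 2(\alpha n-\beta m)+\alpha^2-\beta^2=l.
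\end{equation}
In this case $|\alpha|,|\beta|\leq2|k|+1$.
\end{lemma}

\begin{proof}
The equivalence is immediate. With $s=n+m$ and $d=n-m$, the equations say that $\alpha+\beta=k$ and $(s+k)(d+\alpha-\beta)=sd+l$. Since $|d|<s$,
\[
|\alpha-\beta|=\frac{|l-kd|}{s+k}\leq\frac{|l|+|k|s}{s/2}\leq2|k|+1.\qedhere
\]
\end{proof}

The second lemma is where the purity of the states enters. The determinant in its proof is the interaction function of \cite{PRT}.

\begin{lemma}\label{lem:pure}
Let $\eta\in\ell_2(\Z;\C^2)$ and $w(t,y)=\sum_\alpha\eta(\alpha)e^{i(\alpha y-\alpha^2t)}$. Suppose that $[w(t,y),w(t,y')]=0$ on a set $\mathcal Z\subseteq\T^3$ of positive measure. Then $[\eta(\alpha),\eta(\beta)]=0$ for all $\alpha,\beta$.
\end{lemma}

\begin{proof}
We may assume that $\eta\neq0$, so that $w\neq0$ almost everywhere by Lemma~\ref{lem:hardy}(ii). By Fubini's theorem, the set of $(t,y_1,y_2,y')$ such that $(t,y_1,y')$ and $(t,y_2,y')$ both lie in $\mathcal Z$ has positive measure. At almost every such point, $w(t,y_1)$ and $w(t,y_2)$ belong to the complex line $\{\xi:[\xi,w(t,y')]=0\}$. Hence
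\[
\det\big(w(t,y_1),w(t,y_2)\big)=\sum_{\alpha,\beta}\det(\eta(\alpha),\eta(\beta))\,e^{i(\alpha y_1+\beta y_2)-i(\alpha^2+\beta^2)t}
\]
vanishes on a set of positive measure. By Lemma~\ref{lem:hardy}(ii), all of its coefficients vanish. Thus all the $\eta(\alpha)$ are multiples of one vector $e\in\C^2$, and $w$ is the product of $e$ with a scalar function that is nonzero almost everywhere. The hypothesis now gives $[e,e]=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Let $\kappa$ be the limit of $G_j$ in $L_2(E)$. Write
\[
(S_0p_j,S_0q_j)=\sum_{n\in\Z}\xi_j(n)e^{i(nx-n^2t)},\qquad X_j(n,m)=[\xi_j(n),\xi_j(m)].
\]
The sequences $\xi_j$ are bounded in $\ell_2(\Z;\C^2)$ and vanish for $|n|\leq N_j$, where $N_j\to\infty$. They are odd, because of the Dirichlet conditions. Replacing $m$ by $-m$ in the expansion of $G_j$, we obtain
\begin{equation}\label{eq:G}
G_j=-\sum_{n,m\in\Z}X_j(n,m)\,\psi_{n,m}.
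\end{equation}
Moreover,
\[
\|p_j\otimes p_j-q_j\otimes q_j\|_{\HS}^2=4\pi^2\sigma_j,\qquad\text{where }\sigma_j=\sum_{n,m>0}|X_j(n,m)|^2.
\]

\medskip\noindent\textbf{Step 1: weak limits after modulation.} Consider positive integers $n_j,m_j\to\infty$. After passing to a subsequence, we may assume that:
\begin{itemize}
\item $\xi_j(n_j+\alpha)\to\eta(\alpha)$ and $\xi_j(m_j+\beta)\to\zeta(\beta)$ for all $\alpha,\beta$, where $\eta,\zeta\in\ell_2(\Z;\C^2)$;
\item for each $(\alpha,\beta)\in\Z^2$, the integers $\alpha n_j-\beta m_j$ either are eventually equal to a constant $h(\alpha,\beta)$, or tend to infinity in absolute value.
\end{itemize}
The pairs $(\alpha,\beta)$ of the first kind form a subgroup $\Lambda$ of $\Z^2$, on which $h$ is additive. Every nonzero element of $\Lambda$ has $\alpha\beta>0$. Hence either $\Lambda=\{0\}$, or $\Lambda=\Z(\alpha_0,\beta_0)$ with $\alpha_0,\beta_0>0$.

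The functions $(G_j-\kappa)\overline{\psi_{n_j,m_j}}$ are bounded in $L_2(\T^2)$ and tend to zero in $L_2(E)$. By \eqref{eq:G} and Lemma~\ref{lem:arith}, their coefficient at $e^{i(kx-lt)}$ converges to $-\sum[\eta(\alpha),\zeta(\beta)]$. Here the sum is over the $(\alpha,\beta)\in\Lambda$ with $\alpha+\beta=k$ and $2h(\alpha,\beta)+\alpha^2-\beta^2=l$. So these functions converge weakly, and their limit vanishes on $E$. That is,
\begin{equation}\label{eq:profile}
\sum_{(\alpha,\beta)\in\Lambda}[\eta(\alpha),\zeta(\beta)]\,e^{i(\alpha+\beta)x-i(2h(\alpha,\beta)+\alpha^2-\beta^2)t}=0\qquad\text{a.e. on }E.
\end{equation}

\medskip\noindent\textbf{Step 2: the entries of $X_j$ tend to zero uniformly.} Suppose not. Along a subsequence we have $|X_j(n_j,m_j)|\geq\delta>0$. By oddness we may take $n_j,m_j>0$, and then $n_j,m_j>N_j$. We apply Step 1, noting that $[\eta(0),\zeta(0)]\neq0$. There are three cases.
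\begin{itemize}
\item If $\Lambda=\{0\}$, then \eqref{eq:profile} says that $[\eta(0),\zeta(0)]=0$, which is a contradiction.
\item If $\Lambda=\Z(\alpha_0,\beta_0)$ with $\alpha_0\neq\beta_0$, then the term of \eqref{eq:profile} indexed by $s(\alpha_0,\beta_0)$ has spatial frequency $s(\alpha_0+\beta_0)$. Its time frequency is a polynomial in $s$ of degree exactly two. By Lemma~\ref{lem:hardy}(ii), all the coefficients vanish, which is again a contradiction.
\item If $\Lambda=\Z(\alpha_0,\alpha_0)$, then $n_j-m_j$ is eventually a constant $d_0$, and $\zeta(0)=\eta(-d_0)$.
\end{itemize}
In the last case, we apply Step 1 to the pairs $(n_j+d,n_j)$, for each $d\in\Z$. For these pairs the subgroup is $\Z(1,1)$, and $h(s,s)=sd$. After multiplication by $e^{idx-id^2t}$, the identity \eqref{eq:profile} becomes
\[
B_d:=\sum_{s\in\Z}[\eta(s+d),\eta(s)]\,\psi_{s+d,s}=0\qquad\text{a.e. on }E.
\]
With $w$ as in Lemma~\ref{lem:pure}, we have in $L_2(\T^3)$
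\[
[w(t,\theta+x),w(t,\theta-x)]=\sum_{d\in\Z}B_d(t,x)\,e^{id\theta}.
\]
The left-hand side therefore vanishes almost everywhere on $E\times\T$. The map $(x,\theta)\mapsto(\theta+x,\theta-x)$ preserves the measure of $\T^2$, so Lemma~\ref{lem:pure} applies. It gives $[\eta(0),\eta(-d_0)]=0$, which is a contradiction. Hence $\sup_{n,m}|X_j(n,m)|\to0$.

\medskip\noindent\textbf{Step 3: testing against the reflected wave.} Put $w_j=\sum_{n>0}\xi_j(n)e^{i(nx-n^2t)}$ and
\[
\Phi_j(t,x)=[w_j(t,x),w_j(t,-x)]=\sum_{n,m>0}X_j(n,m)\,\psi_{n,m}.
\]
By Theorem~\ref{thm:strichartz}, $(\Phi_j)$ is bounded in $L_{5/2}(\T^2)$. It is weakly null, since its spatial frequencies tend to infinity. Fix $k$ and $l$. By \eqref{eq:G} and Lemma~\ref{lem:arith}, for large $j$ the coefficient of $G_j\overline{\Phi_j}$ at $e^{i(kx-lt)}$ is
\[
-\sum_{|\alpha|,|\beta|\leq2|k|+1}\ \sum_{n,m}X_j(n+\alpha,m+\beta)\,\overline{X_j(n,m)},
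\]
where the inner sum runs over the $n,m>N_j$ that satisfy \eqref{eq:reson}. We examine each pair $(\alpha,\beta)$.
\begin{itemize}
\item The pair $(0,0)$ contributes only when $k=l=0$, and then it contributes $-\sigma_j$.
\item If exactly one of $\alpha,\beta$ is zero, then \eqref{eq:reson} fixes $n$ or $m$, so the inner sum is empty for large $j$.
\item If $\alpha\beta\neq0$, then $n$ and $m$ determine each other in \eqref{eq:reson}. Using $|X_j(n,m)|\leq|\xi_j(n)||\xi_j(m)|$ and the Cauchy--Schwarz inequality, we bound the inner sum by $\sup|X_j|\cdot\|\xi_j\|_{\ell_2}^2$. This tends to zero by Step 2.
\end{itemize}
It follows that $G_j\overline{\Phi_j}+\sigma_j\wto0$ in $L_{5/4}(\T^2)$. Integrating over $E$, we conclude that
\[
|E|\,\sigma_j=-\int_E(G_j-\kappa)\overline{\Phi_j}-\kappa\int_E\overline{\Phi_j}+o(1)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
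We first prove a version for the probability densities.

\begin{theorem}\label{thm:density}
There is $c>0$ such that, for all $f,g\in L_2(0,\pi)$,
\[
\big|\big\{(t,x)\in E:\ \big||Sf|^2-|Sg|^2\big|\geq c\,\|f\otimes f-g\otimes g\|_{\HS}\big\}\big|\geq c.
\]
\end{theorem}

\begin{proof}
Suppose not. By homogeneity, there are $f_j,g_j$ such that $Y_j=f_j\otimes f_j-g_j\otimes g_j$ has Hilbert--Schmidt norm one and $F_j=|Sf_j|^2-|Sg_j|^2$ tends to zero in measure on $E$. The function $F_j$ depends only on the operator $Y_j$, which has at most one positive and at most one negative eigenvalue. Diagonalizing $Y_j$, we may assume that $f_j\perp g_j$, so that $\|f_j\|^4+\|g_j\|^4=1$. Then $(F_j)$ is bounded in $L_{5/2}(Q)$, and hence $F_j\to0$ in $L_2(E)$.

Passing to a subsequence, we write
\[
f_j=f+p_j+o(1),\qquad g_j=g+q_j+o(1),
\]
where $(p_j)$ and $(q_j)$ are escaping and $\frac1\pi(\|p_j\|^2-\|q_j\|^2)$ converges to a number $\kappa$. Let $u=Sf$ and $v=Sg$. By Lemma~\ref{lem:compact}, we have $F_j=F+2L_j+G_j+o(1)$ in $L_2(Q)$, where
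\[
F=|u|^2-|v|^2,\qquad L_j=\Re(\overline u\,S_0p_j-\overline v\,S_0q_j),\qquad G_j=|S_0p_j|^2-|S_0q_j|^2.
\]
We treat these three terms in turn.

Since $S_0p_j$ and $S_0q_j$ are weakly null in $L_5$, we have $\int_EL_jF\to0$. By Lemma~\ref{lem:weak}(ii), $\int_EL_jG_j\to0$. Therefore
\[
2\int_EL_j^2=\int_EL_jF_j+o(1)\to0.
\]
Lemmas~\ref{lem:compact} and~\ref{lem:linear} now give
\begin{equation}\label{eq:lowhigh}
\|p_j\otimes f-q_j\otimes g\|_{\HS}\to0.
\end{equation}

It also follows that $G_j\to-F$ in $L_2(E)$. On the other hand, $G_j\wto\kappa$ by Lemma~\ref{lem:weak}(i). Thus $F=-\kappa$ almost everywhere on $E$, and $G_j\to\kappa$ in $L_2(E)$. Proposition~\ref{prop:high} yields
\begin{equation}\label{eq:highhigh}
\|p_j\otimes p_j-q_j\otimes q_j\|_{\HS}\to0.
\end{equation}

The operators in \eqref{eq:highhigh} have rank at most two, so their traces tend to zero. This means that $\kappa=0$. Hence $F=0$ almost everywhere on $E$, and Theorem~\ref{thm:unique} gives $f\otimes f=g\otimes g$. Combining this with \eqref{eq:lowhigh}, its adjoint and \eqref{eq:highhigh}, we find that $\|Y_j\|_{\HS}\to0$. This is a contradiction.
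\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\langle f,g\rangle\geq0$ and that $s=\|f\|^2+\|g\|^2$ is positive. Then $d(f,g)^2=s-2\langle f,g\rangle$, and
\[
\|f\otimes f-g\otimes g\|_{\HS}^2=\|f\|^4+\|g\|^4-2\langle f,g\rangle^2\geq\tfrac12\big(s^2-4\langle f,g\rangle^2\big)\geq\tfrac s2\,d(f,g)^2.
\]
Let $c$ be the constant of Theorem~\ref{thm:density}. We have $\int_Q(|Sf|+|Sg|)^2\leq4\pi s$. By Chebyshev's inequality, $|Sf|+|Sg|\leq K\sqrt s$ outside a subset of $Q$ of measure at most $c/2$, where $K=\sqrt{8\pi/c}$. Hence, on a subset of $E$ of measure at least $c/2$,
\[
K\sqrt s\;\big||Sf|-|Sg|\big|\geq\big||Sf|^2-|Sg|^2\big|\geq c\sqrt{s/2}\;d(f,g).
\]
This proves the first assertion, and \eqref{eq:main} follows from it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The operator $S$ is bounded into the first space by conservation of mass, and into the second by Lemma~\ref{lem:compact} and translation in time. The norm of $C(I;L_2(\omega))$ dominates a multiple of the norm of $L_2(I\times\omega)$. Thus \eqref{eq:main} gives \eqref{SPR} in both spaces. Taking $g=0$ shows that $S$ is an isomorphic embedding, so its range is a closed SPR subspace.
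\end{proof}

\section{Settings in which stable phase retrieval fails}\label{sec:limits}

We end by showing that the confinement, the dimension and the purity of the states cannot simply be dropped from Theorem~\ref{thm:main}.

\begin{prop}
Let $I$ be a compact interval of positive length. The space of solutions fails SPR in $C(I;L_2(\Omega))$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\Omega=\T$ and $V=0$;
\item $\Omega=\R$ and $V=0$;
\item $\Omega\subseteq\R^d$ is a bounded domain, $d\geq3$, and $V$ is real and bounded, with Dirichlet conditions.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The solutions $e^{i(nx-n^2t)}$ all have the same modulus.

(ii) Let $\|f\|=1$, let $g=f(\cdot-a)$, and let $u,v$ be the corresponding solutions. The set $\{u(t):t\in I\}$ is compact in $L_2(\R)$, so $\sup_{t\in I}\big\||u(t)|\wedge|v(t)|\big\|\to0$ as $a\to\infty$. Now $\big||u+v|-|u-v|\big|\leq2(|u|\wedge|v|)$, whereas $d(f+g,f-g)\to2$.

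(iii) By Weyl's law, the number of eigenvalues below $\mu$ grows faster than $\mu$. Hence, for every $\eps>0$, there are real orthonormal eigenfunctions $\phi,\psi$ whose eigenvalues differ by less than $\eps$. The states $f=\phi+i\psi$ and $g=\phi-i\psi$ satisfy $|f|=|g|$ and $d(f,g)=2$. At time $t$, each of the two solutions is within $\eps|t|$ of a unimodular multiple of its initial state. So their moduli differ by at most $2\eps|t|$ in $L_2(\Omega)$.
\end{proof}

\begin{rem}
Mixed states cannot be recovered from a window, even when $V=0$ and all times are observed. Choose a nonzero real $h\in C_c^\infty(\pi/4,3\pi/4)$ with $h(\pi-x)=h(x)$ and $\int h=0$. Then $h=\sum_{n\geq1}h_n\cos2nx$ on $[0,\pi]$, with $\sum|h_n|<\infty$ and $\sum h_n=h(0)=0$. It follows that $\sum h_ne_n^2=-h/\pi$. The positive operators $\sum h_n^+\,e_n\otimes e_n$ and $\sum h_n^-\,e_n\otimes e_n$ are distinct, have the same trace, and commute with $H$. After normalization, they are two different stationary states whose position densities agree on $\R\times(0,\pi/4)$.
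\end{rem}

\end{document}
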